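# A short proof of the Landweber–Speer theorem on Hägele's approach to the Bessis–Moussa–Villani conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hägele's method shows that the coefficient of $t^r$ in $\operatorname{Tr}(A+tB)^p$ is nonnegative, for positive semidefinite $A$ and $B$, by writing it as the trace of a sum of Hermitian squares. Landweber and Speer found all pairs $(p,r)$, not both even, for which this is possible. We give a short, self-contained proof of their theorem. All negative cases follow from one elementary lemma and one cyclic word, and the family $r=p-4$ follows from one identity.

## 1. Introduction

Hägele [H] proved, by means of sums of squares, that for $p=7$ the polynomial
$$\operatorname{Tr}(A+tB)^p=\sum_{r=0}^p\alpha_{p,r}(A,B)\,t^r$$
has nonnegative coefficients whenever $A$ and $B$ are positive semidefinite. By [LS], the same assertion for all $p$ is equivalent to the conjecture of Bessis, Moussa, and Villani [BMV]. Hägele also found that his method fails for $\alpha_{6,3}$, and Landweber and Speer [LaS] then determined its exact reach when $p$ or $r$ is odd.

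The purpose of this note is to prove their classification more simply. Interchanging $A$ and $B$ replaces $r$ by $p-r$, so we may assume that $r$ is odd. We write
$$r=2q+1,\qquad n=p-r=2m+\epsilon,\qquad \epsilon\in\{0,1\}.$$
Cases 1 and 2 of [LaS] are $\epsilon=0$ and $\epsilon=1$.

Hillar's descent theorem [Hil] would have turned enough successes of the method into a proof of the conjecture. That hope ended with the results for even $p$ and $r$ in [CDT, CKP], and Stahl [S] later proved the conjecture by complex analysis. None of these results is used here.

To state the theorem, regard $A$ and $B$ as noncommuting variables. Let $S_{p,r}$ be the sum of all words with $n$ letters $A$ and $r$ letters $B$, so that $\alpha_{p,r}=\operatorname{Tr}S_{p,r}$. A *cyclic word* is a word up to rotation, pictured on an oriented circle. Write $f\sim g$ if $f$ and $g$ give each cyclic word the same total coefficient. Let $*$ reverse words and conjugate coefficients. A *half-word* is a word with $m$ letters $A$ and $q$ letters $B$. The condition studied in [LaS] is the following.

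**Condition H:** There are finitely many linear combinations $Z_\nu$ of half-words such that
$$S_{p,r}\sim\sum_\nu Z_\nu BZ_\nu^*A^\epsilon. \tag{1}$$

On positive semidefinite matrices each term on the right has nonnegative trace. We may take the coefficients to be real: split each $Z_\nu$ into real and imaginary parts, and take the real part of (1).

**Theorem 1** (Landweber and Speer)**:** *Let $r$ be odd, $1\le r\le p$. Condition H holds if and only if $r=1$, or $p-r\in\{0,1,2,4\}$, or $(p,r)=(11,3)$.*

In [LaS] the negative cases fall into three infinite families and two isolated pairs. Each family has its own test strings, whose rotations must be examined, and part of that work is left to the reader. The family $r=p-4$ requires a partition of the half-words and an analysis of the positions of their letters. Burgdorf's independent proof for that family [B] compares rotations case by case and then counts words.

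Our main change is to measure distance around a cyclic word by counting only the letters $A$. In these coordinates the criterion for Condition H depends neither on the parity of $p$ nor on whether a word is periodic. A single lemma then supplies all the inner products needed for the negative cases, which can be treated together.

Several ingredients come from the earlier proofs. The picture of a diameter bisecting the letters $B$ is in [LaS]. So are the test word of Section 3 and the use made there of the Cauchy–Schwarz inequality, which goes back to [H]. The certificate for $r=p-4$ is that of [LaS] and [B], written in a factored form that can be checked at once. The certificate for $(11,3)$ is a modification of the one in [LaS].

We first restate Condition H. Fix an occurrence of $B$ in a cyclic word. For $1\le i\le q$, let $a_i$ be the number of letters $A$ passed in walking from it to the $i$th $B$ on its left, and define $b_i$ in the same way on its right. Call this occurrence a *median*, with *arms* $(a,b)$, if all $a_i$ and $b_i$ are at most $n/2$. Thus an arm is a sequence of integers
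$$0\le a_1\le\dots\le a_q\le n/2 .$$
Arms correspond bijectively to half-words by
$$Y_a=A^{m-a_q}\,BA^{a_q-a_{q-1}}\cdots BA^{a_2-a_1}\,BA^{a_1},$$
the empty arm ($q=0$) corresponding to $A^m$. The displayed $B$ in $Y_aBY_b^*A^\epsilon$ is a median with arms $(a,b)$. Every median arises in this way, because its arms determine all the gaps between successive $B$'s but one, and $n$ determines the last.

**Proposition 2:** *Condition H holds if and only if there are vectors $g_a$ in a Euclidean space, one for each arm $a$, such that for every cyclic word $s$ occurring in $S_{p,r}$,*
$$\sum_{\text{medians of }s} g_a\cdot g_b=1, \tag{2}$$
*where $(a,b)$ denotes the arms of the median.*

**Proof:** Write $Z_\nu=\sqrt p\,\sum_a g_{a,\nu}Y_a$ and $g_a=(g_{a,\nu})_\nu$. The right side of (1) becomes
$$p\sum_{a,b}(g_a\cdot g_b)\,Y_aBY_b^*A^\epsilon.$$
Suppose that exactly $h$ rotations preserve $s$. Then $s$ has coefficient $p/h$ in $S_{p,r}$. Two medians of $s$ have the same arms exactly when one of these rotations carries the first to the second. Each pair $(a,b)$ that yields $s$ therefore belongs to exactly $h$ medians, and the coefficient of $s$ on the right of (1) is $p/h$ times the sum in (2). ∎

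## 2. Positive results

We now prove the "if" part of Theorem 1. Positive constants can be absorbed into the $Z_\nu$. For $r=1$, $n=0$, and $n=1$ there is only one cyclic word, and respectively
$$S_{p,r}\sim p\,A^mBA^mA^\epsilon,\qquad S_{p,r}=B^qBB^q,\qquad S_{p,r}\sim p\,B^qBB^qA .$$
For $n=2$ the two runs of $B$'s have lengths of opposite parity. The cyclic words are thus $B^{2i}AB^{2(q-i)+1}A$ for $0\le i\le q$, each with $p$ distinct rotations, and
$$S_{p,r}\sim p\sum_{i=0}^q (B^iAB^{q-i})\,B\,(B^iAB^{q-i})^* .$$
Two cases remain.

**Theorem 3:** *Condition H holds for $(p,r)=(11,3)$.*

**Proof:** Here $q=1$ and $n=8$, so an arm is one of the integers $0,\dots,4$. Put
$$g_0=g_1=(1,0,0),\quad g_2=(1,-\sqrt2,2),\quad g_3=(1,\sqrt2,0),\quad g_4=(-1,\sqrt2,0).$$
Consider the cyclic word $BA^aBA^bBA^c$, where $a+b+c=8$.

If one exponent, say $c$, exceeds 4, the only median has arms $(a,b)$. Since $a+b\le3$, one of $g_a,g_b$ is $(1,0,0)$ and the other has first coordinate 1. Hence (2) holds.

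Otherwise all three $B$'s are medians, and up to order $(a,b,c)$ is $(0,4,4)$, $(1,3,4)$, $(2,2,4)$, or $(2,3,3)$. The sum $g_a\cdot g_b+g_b\cdot g_c+g_c\cdot g_a$ is respectively
$$-1+3-1,\qquad 1+1-1,\qquad 7-3-3,\qquad -1+3-1,$$
and each of these equals 1. ∎

**Theorem 4:** *Condition H holds for $n=4$. More precisely,*
$$S_{p,p-4}\sim p\sum_{j=0}^q B^jF_jB^{j+1}F_j^*,\qquad\text{where}\quad F_j=\sum_{b=0}^{q-j}AB^bAB^{q-j-b}. \tag{3}$$

**Proof:** Since $r$ is prime to 4, every cyclic word has $p$ distinct rotations. Its four $A$'s separate runs of $B$'s of lengths $j_0,j_1,j_2,j_3\ge0$, with total $2q+1$. Exactly one of $j_0+j_1$ and $j_2+j_3$ is at most $q$, and likewise exactly one of $j_1+j_2$ and $j_3+j_0$. The two sums so selected have exactly one index in common.

Starting at the run with that index, we see that each cyclic word has a unique representative
$$B^j\,AB^bA\,B^{r-j-b-c}\,AB^cA\qquad\text{with}\quad j+b\le q,\quad j+c\le q.$$
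As $r-j-b-c=(q-j-b)+(j+1)+(q-j-c)$, these are exactly the words in the expansion of the sum in (3). This proves (3).

Finally, $B^jF_jB^{j+1}F_j^*\sim ZBZ^*$, where $Z=B^iF_jB^i$ if $j=2i$, and $Z=B^{i+1}F_j^*B^i$ if $j=2i+1$. In both cases $Z$ is a sum of half-words. ∎

## 3. Negative results

In this section we prove the "only if" part of Theorem 1. Suppose that $q\ge1$ and that the vectors $g_a$ satisfy (2).

**Lemma 5:** *If two arms $a,b$ satisfy $a_i+b_{q+1-i}<n/2$ for $1\le i\le q$, then $g_a\cdot g_b=1$.*

**Proof:** Take the cyclic word that has a median with arms $(a,b)$. The $i$th $B$ to the left of this median and the $(q+1-i)$th $B$ to its right cut the circle into two arcs. The arc through the median takes $q+1$ steps from one $B$ to the next and contains fewer than $n/2$ letters $A$. So the other arc takes $q$ steps and contains more than $n/2$ letters $A$, and neither of its ends is a median. As $i$ runs from 1 to $q$, this excludes all $2q$ other $B$'s. Thus the sum in (2) has only one term. ∎

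**Theorem 6:** *If $r\ge3$, $n\notin\{0,1,2,4\}$, and $(p,r)\ne(11,3)$, then Condition H fails.*

**Proof:** Suppose it holds, and let $e=g_{(0,\dots,0)}$. By Lemma 5,
$$|e|=1,\qquad\text{and}\qquad e\cdot g_a=1\quad\text{whenever }a_q<n/2. \tag{4}$$
Moreover,
$$g_a=e\quad\text{whenever }a_i+a_{q+1-i}<n/2\text{ for all }i, \tag{5}$$
since in that case the lemma and (4) give $|g_a-e|^2=1-2+1=0$.

Let $d=1$ if $n$ is odd and $d=2$ if $n$ is even, and write $n=2c+d$. The hypothesis on $n$ gives $c,d<n/2$. Consider the cyclic word
$$B\,A^c\,B^q\,A^d\,B^q\,A^c$$
and the arms
$$x=(0,\dots,0,c),\qquad y=(d,\dots,d),\qquad z=(c,\dots,c).$$
The first $B$ is a median with arms $(z,z)$. The two $B$'s adjacent to $A^d$ are medians with arms $(x,y)$ and $(y,x)$. From any other $B$, a walk of $q$ steps away from $A^d$ crosses both blocks $A^c$. Since $2c=n-d>n/2$, there are no further medians, and (2) reads
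$$|g_z|^2+2\,g_x\cdot g_y=1 .$$

By (4), each of $g_x,g_y,g_z$ has inner product 1 with the unit vector $e$, and hence has length at least 1. It follows that $g_x\cdot g_y\le0$. On the other hand:

- If $q\ge2$, then $g_x=e$ by (5).
- If $n>4d$, then $g_y=e$ by (5).
- Otherwise $q=1$ and $n\in\{3,6\}$, since $(p,r)=(11,3)$ is excluded. Then $c=d$, so $g_x=g_y$.

In each case $g_x\cdot g_y\ge1$, a contradiction. ∎

This completes the proof of Theorem 1.

## 4. Concluding remarks

Klep and Schweighofer [KS] put $A=X^2$ and $B=Y^2$, and ask whether $S_{p,r}$ is a sum of Hermitian squares $f^*f$ and commutators in $\mathbb R\langle X,Y\rangle$. For odd $r$, their Proposition 3.3 says that if such a representation exists, then there is one in which, for each $f$, either $f$ or $f^*$ has the form $X^\epsilon ZY$ with $Z$ a combination of half-words. Since $f^*f\sim ff^*$, their question is equivalent to Condition H, as observed in [LaS]. So Theorem 1 answers it whenever $p$ or $r$ is odd.

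The proof of Theorem 4 also gives Burgdorf's theorem [B] for even $p$, if ties are split evenly. Let $n=4$ and $r=2q$, and let $\chi(t)$ be $1$, $\tfrac12$, or $0$ according as $t<q$, $t=q$, or $t>q$. Because $\chi(t)+\chi(r-t)=1$, the run lengths of every cyclic word satisfy
$$\sum_{i\bmod 4}\chi(j_{i-1}+j_i)\,\chi(j_i+j_{i+1})=1.$$
Counting rotations as in Proposition 2, we obtain
$$S_{p,p-4}\sim p\sum_{j=0}^qB^jG_jB^jG_j^*,\qquad G_j=\sum_{b=0}^{q-j}\chi(j+b)\,AB^bAB^{q-j-b}.$$
The $j$th term is cyclically equivalent to $ff^*$ with $f=Y^jG_jY^j$.

Finally, medians explain why the positive values of $n$ allowed by Theorem 1 for $r\ge3$, namely $1,2,4$, and (for $r=3$) $8$, are powers of two. Replacing $A$ by $A^\ell$ preserves medians and multiplies their arms by $\ell$. Hence, for fixed $r$, Condition H for $n>0$ implies Condition H for every divisor of $n$.

Odd values $n\ge3$ can in turn be excluded without any test word. For such $n$, (4) applies to all $\binom{q+m}{q}$ arms, and setting $A=B=1$ in (1) gives
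$$\binom pr=p\,\Bigl|\sum_a g_a\Bigr|^2\ge p\binom{q+m}{q}^2 .$$
This says that $\phi(q+m)\ge\phi(q)\phi(m)$, where $\phi(j)=(2j+1)!/(j!)^2=\prod_{i=1}^j(4+2/i)$. That is false for $q,m\ge1$, since the factors strictly decrease.
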